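# A short proof of the small time Chung-type LIL for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Aurzada, Döring and Savov that turns small deviation estimates for a Lévy process into a Chung-type law of the iterated logarithm at zero. The proof uses only the Borel–Cantelli lemmas and the triangle inequality.

It also shows that the drift condition in the original theorem can be dropped, and that the upper bound holds at the critical constant.

## 1. Introduction

How close to its starting point can a Lévy process $X=(X_t)_{t\ge0}$ stay during a short time? A Chung-type law of the iterated logarithm (LIL) at zero answers this question with a norming function $b$ such that, almost surely,

$$\liminf_{t\to0}\frac{\|X\|_t}{b(t)}=1,\qquad\text{where }\|X\|_t:=\sup_{0\le s\le t}|X_s|.$$

The candidate for $b$ is read off from the small deviation probabilities $\mathbb P(\|X\|_t<\varepsilon)$. The lower bound then follows from the first Borel–Cantelli lemma. The upper bound is harder, because the events $\{\|X\|_t\le b(t)\}$ all depend on the beginning of the path.

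Laws of this type originate with Chung [6]. Stable processes were treated by Taylor [12], subordinators by Fristedt and Pruitt [9], symmetric processes by Dupuis [7], and processes with a Brownian component by Buchmann and Maller [4]. Wee [13] covered many non-symmetric processes. For general random walks, see Einmahl and Mason [8] and Kesten [10].

The closest earlier work is that of Aurzada, Döring and Savov [2]. Their Theorem 2.1 converts a two-sided small deviation estimate into an LIL with an arbitrarily small loss in the constants. This precision matters, since the constants can appear in the exponent of $b$. Later, Knopova and Schilling [11] and Cho, Kim and Lee [5] extended Dupuis' method to large classes of Markov processes. They assume, among other things, a sector condition or a doubling condition on mean exit times, and their limiting constants are unspecified.

The proof of the upper bound in [2] follows the classical plan. For rapidly decreasing times $t_n$, the increments over the intervals $[t_{n+1},t_n]$ are independent, and it remains to show that $\|X\|_{t_{n+1}}=o(b(t_n))$. Most of the work goes into this last step. The truncated variance is compared with the small deviation rate, using Wald's identity and a lemma of Aurzada and Dereich [1]. Large jumps are excluded by an integral estimate, and small jumps are controlled by Doob's inequality. The remaining drift requires an extra hypothesis.

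We avoid that step. The small deviation estimate itself gives the weaker bound $\|X\|_{t_{n+1}}\le b(t_n)$. On a path that violates the upper bound in the LIL, this already forces $\|X\|_{t_n}$ to decay geometrically. The beginning of the path then becomes negligible if we use the intervals $[t_{n+k},t_n]$ with $k$ large, and a contradiction follows. This observation is the new ingredient. The lower bound and the use of independent increments along a sparse sequence are standard, and appear in [2] as Lemmas 4.3 and 4.4. No result of [2] is used in our proofs, and neither is the Lévy–Itô decomposition.

Section 2 states the results, Section 3 applies them to two examples, and Section 4 contains the proofs.

We close with notation. Throughout, $X$ is a real Lévy process with càdlàg paths and $X_0=0$. The function $F:(0,\varepsilon_0)\to(0,\infty)$ is non-increasing, with $F(0+)=\infty$. For $\lambda>0$ and small $t$, put

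$$b_\lambda(t):=F^{-1}\Big(\frac{\log|\log t|}{\lambda t}\Big).$$

If $F$ is not invertible, $F^{-1}$ may be any generalized inverse: we only require that $F\ge y$ to the left of $F^{-1}(y)$ and $F\le y$ to its right. For small $t$, the quantity $b_\lambda(t)$ is positive and non-decreasing in both $t$ and $\lambda$, and it tends to $0$ as $t\to0$.

## 2. Main results

The first theorem contains the main theorem of [2].

**Theorem 2.1.** *Suppose that, for some $0<\lambda_1\le\lambda_2<\infty$ and $t_0>0$,*

$$\lambda_1F(\varepsilon)t\le-\log\mathbb P(\|X\|_t<\varepsilon)\le\lambda_2F(\varepsilon)t\qquad\text{for all }\varepsilon<\varepsilon_0,\ t<t_0.\tag{2.1}$$

*Then, for all $0<\lambda_1'<\lambda_1$ and $\lambda_2'\ge\lambda_2$, almost surely,*

$$1\le\liminf_{t\to0}\frac{\|X\|_t}{b_{\lambda_1'}(t)}\qquad\text{and}\qquad\liminf_{t\to0}\frac{\|X\|_t}{b_{\lambda_2'}(t)}\le1.\tag{2.2}$$

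**Remark 2.1.** Theorem 2.1 of [2] asserts (2.2) for $\lambda_2'>\lambda_2$. There $X$ has triplet $(\gamma,\sigma^2,\Pi)$ and jumps bounded by $1$, and it is also assumed that

$$(n+1)^{-(n+1)^\beta}\Big|\int_{|x|>b_{\lambda_2'}(n^{-n^\beta})}x\,\Pi(\mathrm dx)-\gamma\Big|=o\big(b_{\lambda_2'}(n^{-n^\beta})\big)$$

for all $\beta>1$ and $\lambda_2'>\lambda_2$. Theorem 2.2 of [2] assumes $Cb_\lambda(t)\le b_\lambda(t/2)$ instead. It concludes that the first lower limit in (2.2) is positive and the second is finite. The theorem above implies both results and needs neither assumption.

Condition (2.1) is restrictive when $tF(\varepsilon)$ is small. For Brownian motion its left inequality fails, since $-\log\mathbb P(\|X\|_t<\varepsilon)=o(t)$ as $t\to0$ for fixed $\varepsilon$. A short variation of our proof covers such cases too.

**Theorem 2.2.** *The conclusion of Theorem 2.1 remains true if (2.1) is weakened to*

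$$\lambda_1F(\varepsilon)t-K\le-\log\mathbb P(\|X\|_t<\varepsilon)\le\lambda_2F(\varepsilon)t+K\qquad\text{for all }\varepsilon<\varepsilon_0,\ t<t_0,\tag{2.3}$$

*where $K\ge0$ is a constant.*

**Remark 2.2.** In particular, it suffices to know (2.1) when $tF(\varepsilon)\ge R$, for some $R>0$. Indeed, shrink $\varepsilon_0$ so that $R/F(\varepsilon)<t_0$ for all $\varepsilon<\varepsilon_0$. For $t<R/F(\varepsilon)$, monotonicity in $t$ gives $0\le-\log\mathbb P(\|X\|_t<\varepsilon)\le\lambda_2R$. Hence (2.3) holds with $K=\lambda_2R$.

## 3. Explicit LIL for stable and Variance-Gamma processes

We first recover the classical law for stable processes, with its constant. Let $X$ be a non-zero symmetric $\alpha$-stable process, $0<\alpha\le2$. It is known that

$$-\log\mathbb P(\|X\|_1<\varepsilon)\sim c_\alpha\varepsilon^{-\alpha}\qquad\text{as }\varepsilon\to0,$$

for some $c_\alpha\in(0,\infty)$; see Bertoin [3], Chapter VIII. For standard Brownian motion, $c_2=\pi^2/8$.

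**Corollary 3.1.** *For such a process,*

$$\liminf_{t\to0}\frac{\|X\|_t}{(t/\log|\log t|)^{1/\alpha}}=c_\alpha^{1/\alpha}\qquad\text{a.s.}$$

*Proof.* Take $F(\varepsilon)=\varepsilon^{-\alpha}$ and $0<\lambda_1<c_\alpha<\lambda_2$. By scaling, (2.1) holds whenever $tF(\varepsilon)$ is large enough. Remark 2.2 gives (2.2) with $b_\lambda(t)=(\lambda t/\log|\log t|)^{1/\alpha}$. Now let the constants tend to $c_\alpha$. ∎

For the symmetric Variance-Gamma process, Section 3 of [2] gives norming functions with unspecified constants in the exponent. Theorem 2.2 identifies the threshold and decides the critical case.

**Corollary 3.2.** *Let $X=G-G'$, where $G$ and $G'$ are independent Gamma subordinators with density $x^{t-1}e^{-x}/\Gamma(t)$ at time $t$. Then, almost surely,*

$$\liminf_{t\to0}\frac{\|X\|_t}{e^{-\kappa\log|\log t|/t}}=\begin{cases}0,&0<\kappa\le1/2,\\ \infty,&\kappa>1/2.\end{cases}$$

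*Proof.* Let $t<1$ and $\varepsilon<1/2$. We have $\|X\|_t\le\max(G_t,G_t')$ and

$$\mathbb P(G_t<\varepsilon)\ge\frac{e^{-\varepsilon}\varepsilon^t}{\Gamma(1+t)}\ge e^{-1}\varepsilon^t.$$

On the other hand, $\|X\|_t<\varepsilon$ excludes jumps of modulus greater than $2\varepsilon$ up to time $t$. The Lévy measure is $|x|^{-1}e^{-|x|}\,\mathrm dx$, so these jumps arrive at rate at least $2\int_{2\varepsilon}^1(x^{-1}-1)\,\mathrm dx\ge2|\log\varepsilon|-4$. Together, these bounds give

$$2t|\log\varepsilon|-4\le-\log\mathbb P(\|X\|_t<\varepsilon)\le2t|\log\varepsilon|+2.$$

Thus, for every $a>0$, (2.3) holds with $F(\varepsilon)=\log(a/\varepsilon)$, $\varepsilon_0=\min(a,1/2)$, $\lambda_1=\lambda_2=2$ and $K=4+2|\log a|$. Here $b_{1/\kappa}(t)=ae^{-\kappa\log|\log t|/t}$. By Theorem 2.2, the lower limit is at most $a$ if $\kappa\le1/2$, and at least $a$ if $\kappa>1/2$. Let $a\to0$ in the first case and $a\to\infty$ in the second. ∎

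This example also shows that $\lambda_1'=\lambda_1$ cannot be allowed in Theorem 2.2.

## 4. Proofs

We begin by rewriting the hypothesis. Assume (2.3), of which (2.1) is the case $K=0$, and fix $\lambda>0$. For all small $t$ and all $0<s\le t$,

$$\mathbb P\big(\|X\|_s<b_\lambda(t)\big)\le e^{K}\,|\log t|^{-\lambda_1s/(\lambda t)},\tag{4.1}$$

$$\mathbb P\big(\|X\|_s\le b_{\lambda_2}(t)\big)\ge e^{-K}\,|\log t|^{-s/t}.\tag{4.2}$$

These follow from (2.3) at time $s$ on letting $\varepsilon\uparrow b_\lambda(t)$ and $\varepsilon\downarrow b_{\lambda_2}(t)$, respectively.

The lower bound is proved in the usual way.

**Lemma 4.1.** *Under (2.3), the first inequality in (2.2) holds almost surely.*

*Proof.* Choose $r$ with $\lambda_1'/\lambda_1<r<1$. By (4.1), for large $n$,

$$\mathbb P\big(\|X\|_{r^{n+1}}<b_{\lambda_1'}(r^n)\big)\le e^K\big(n|\log r|\big)^{-r\lambda_1/\lambda_1'},$$

which is summable. Hence, almost surely, for all large $n$ and all $t\in[r^{n+1},r^n]$,

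$$\|X\|_t\ge\|X\|_{r^{n+1}}\ge b_{\lambda_1'}(r^n)\ge b_{\lambda_1'}(t).\qquad∎$$

**Proof of Theorem 2.1.** For large $n$, put

$$t_n:=n^{-2n},\qquad\varepsilon_n:=b_{\lambda_2}(t_n),\qquad M_n:=\|X\|_{t_n}.$$

Then $|\log t_n|=2n\log n$ and $t_{n+1}/t_n\le n^{-2}$. By Lemma 4.1, and since $b_{\lambda_2'}\ge b_{\lambda_2}$, it remains to prove that

$$\liminf_{n\to\infty}M_n/\varepsilon_n\le1\qquad\text{a.s.}\tag{4.3}$$

*Step 1.* Apply (4.2) with $K=0$, $t=t_n$ and $s=t_{n+1}$. As $1-e^{-x}\le x$, we get

$$\mathbb P(M_{n+1}>\varepsilon_n)\le n^{-2}\log(2n\log n).$$

This is summable, so almost surely

$$M_{n+1}\le\varepsilon_n\qquad\text{for all large }n.\tag{4.4}$$

*Step 2.* Fix an integer $k\ge1$, and let

$$D_{n,k}:=\sup_{t_{n+k}\le s\le t_n}|X_s-X_{t_{n+k}}|.$$

The triangle inequality gives $M_n\le M_{n+k}+D_{n,k}$. By stationarity of the increments and (4.2) with $s=t=t_n$,

$$\mathbb P(D_{n,k}\le\varepsilon_n)\ge\mathbb P(M_n\le\varepsilon_n)\ge\frac1{2n\log n}.$$

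As $n$ runs through the multiples of $k$, the variables $D_{n,k}$ are independent and these probabilities have infinite sum. By the second Borel–Cantelli lemma, almost surely

$$M_n\le M_{n+k}+\varepsilon_n\qquad\text{for infinitely many }n.\tag{4.5}$$

*Step 3.* Almost every path satisfies (4.4), and (4.5) for every $k$. Suppose that $\liminf M_n/\varepsilon_n>1$ on such a path. Then there is $q\in(0,1)$ with $0<\varepsilon_n\le qM_n$ for all large $n$. By (4.4), we have $M_{n+1}\le qM_n$ for all large $n$, and so $M_{n+k}\le q^kM_n$. Inserting both bounds into (4.5) and dividing by $M_n$, we obtain

$$1\le q^k+q\qquad\text{for every }k\ge1.$$

This is false for large $k$, which proves (4.3). ∎

When $K>0$, the event in (4.4) is only known to have probability bounded away from zero. We make up for this with the zero–one law and a first-occurrence decomposition. The latter is a standard device. A version of it, attributed to Kesten, is used in the proof of Theorem 2.2 of [2].

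**Proof of Theorem 2.2.** Keep the notation above. Again it suffices to prove (4.3). By (4.2), for all large $n$,

$$\mathbb P(M_{n+1}\le\varepsilon_n)\ge e^{-K}(2n\log n)^{-1/n^2}\ge p:=\tfrac12e^{-K}.\tag{4.6}$$

By Blumenthal's zero–one law, $\liminf M_n/\varepsilon_n$ is almost surely equal to a constant in $[0,\infty]$. Suppose that this constant exceeds some $c>1$. Choose $N$ so large that (4.6) holds for $n\ge N$ and the event

$$E:=\{M_n\le c\varepsilon_n\text{ for some }n\ge N\}$$

has probability less than $p$.

For $n\ge N$, we then have $\mathbb P(M_{n+1}\le c\varepsilon_{n+1})<\mathbb P(M_{n+1}\le\varepsilon_n)$, and therefore $c\varepsilon_{n+1}<\varepsilon_n$. Fix $k\ge1$ with $c^{1-k}\le c-1$. Then $\varepsilon_{n+k-1}\le(c-1)\varepsilon_n$, so (4.6) gives

$$\mathbb P\big(M_{n+k}\le(c-1)\varepsilon_n\big)\ge p\qquad\text{for all }n\ge N.$$

Let $T$ be the first multiple $n\ge N$ of $k$ for which $D_{n,k}\le\varepsilon_n$. It is almost surely finite by the argument of Step 2, since the factor $e^{-K}$ does not affect the divergence of the series. The event $\{T=n\}$ depends only on increments after time $t_{n+k}$, so it is independent of $M_{n+k}$. If $T=n$ and $M_{n+k}\le(c-1)\varepsilon_n$, then $M_n\le c\varepsilon_n$ and $E$ occurs. Consequently,

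$$\mathbb P(E)\ge\sum_{n\ge N}\mathbb P(T=n)\,\mathbb P\big(M_{n+k}\le(c-1)\varepsilon_n\big)\ge p,$$

contrary to the choice of $N$. ∎

## References

[1] Aurzada, F. and Dereich, S. (2009). Small deviations of general Lévy processes. *Ann. Probab.* **37** 2066–2092.

[2] Aurzada, F., Döring, L. and Savov, M. (2013). Small time Chung-type LIL for Lévy processes. *Bernoulli* **19** 115–136. arXiv:1002.0675.

[3] Bertoin, J. (1996). *Lévy Processes*. Cambridge: Cambridge Univ. Press.

[4] Buchmann, B. and Maller, R. (2011). The small-time Chung–Wichura law for Lévy processes with non-vanishing Brownian component. *Probab. Theory Related Fields* **149** 303–330.

[5] Cho, S., Kim, P. and Lee, J. (2022). General law of iterated logarithm for Markov processes: Liminf laws. arXiv:2206.08850.

[6] Chung, K.L. (1948). On the maximum partial sums of sequences of independent random variables. *Trans. Amer. Math. Soc.* **64** 205–233.

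[7] Dupuis, C. (1974). Mesure de Hausdorff de la trajectoire de certains processus à accroissements indépendants et stationnaires. In *Séminaire de Probabilités VIII. Lecture Notes in Math.* **381**. Berlin: Springer.

[8] Einmahl, U. and Mason, D.M. (1994). A universal Chung-type law of the iterated logarithm. *Ann. Probab.* **22** 1803–1825.

[9] Fristedt, B.E. and Pruitt, W.E. (1971). Lower functions for increasing random walks and subordinators. *Z. Wahrsch. Verw. Gebiete* **18** 167–182.

[10] Kesten, H. (1997). A universal form of the Chung-type law of the iterated logarithm. *Ann. Probab.* **25** 1588–1620.

[11] Knopova, V. and Schilling, R.L. (2014). On the small-time behaviour of Lévy-type processes. *Stochastic Process. Appl.* **124** 2249–2265. arXiv:1310.0404.

[12] Taylor, S.J. (1967). Sample path properties of a transient stable process. *J. Math. Mech.* **16** 1229–1246.

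[13] Wee, I.S. (1988). Lower functions for processes with stationary independent increments. *Probab. Theory Related Fields* **77** 551–566.
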